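\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\BR}{\mathbb{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\stp}[2]{\smallskip\noindent\emph{Step #1. #2}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\Per}{Per}

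\begin{document}

\title[Uniqueness and symmetry breaking of triple junctions]{Uniqueness and symmetry breaking of triple junctions for the two-dimensional Allen-Cahn system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study entire solutions $u:\BR^2\to\BR^2$ of $\Delta u=\na W(u)$ through the Gauss curvature of the Jacobi metric $2W|du|^2$. Suppose that the wells span an acute triangle, that $W$ increases away from it, and that the curvature is positive inside it. We prove that there is at most one triple-junction solution, up to isometries of the plane. No minimality, stability or symmetry is assumed. The solution is a diffeomorphism onto a geodesic triangle, minimizes the energy, and inherits all symmetries of $W$. In nonpositive curvature uniqueness and symmetry can fail: we give a $D_3$-invariant polynomial potential for which no minimizing triple junction is equivariant. This answers a question of Geng. We also prove that in nonpositive curvature every bounded entire solution satisfies the Modica-type estimate $\frac12|\na u|^2+|\det\na u|\le W(u)$.
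\end{abstract}

\keywords{Allen-Cahn system, triple junction, uniqueness, symmetry breaking, calibration, Modica estimate}
\maketitle

\section{Introduction}

This paper concerns the system
\begin{equation}\label{eq}
\Delta u=\na W(u),\qquad u:\BR^2\to\BR^2,
\end{equation}
whose energy is
\[
J(u,\Omega)=\int_\Omega\Big(\frac12|\na u|^2+W(u)\Big)\,dx.
\]
We consider potentials with the following properties.
\begin{enumerate}
\item[(H1)] $W\in C^\infty(\BR^2;[0,\infty))$ vanishes exactly at the vertices $a_1,a_2,a_3$ of a closed acute triangle $M$, and each $D^2W(a_i)$ is positive definite.
\item[(H2)] $\na W(v)\cdot(v-\Pi v)\ge0$ for all $v$, where $\Pi$ is the nearest point projection onto $M$.
\item[(H3)] $W\Delta W<|\na W|^2$ in the interior of $M$.
\end{enumerate}
The \emph{Jacobi metric} $g=2W|du|^2$ has Gauss curvature $K=-\Delta\log W/(4W)$, so (H3) says that $K>0$ inside $M$. For statements about existence we add the standard assumption
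\begin{enumerate}
\item[(H4)] $v\cdot\na W(v)\ge0$ for large $|v|$, and the minimizing connection between any two wells is unique up to translation.
\end{enumerate}
A \emph{minimizing connection} $U_{ij}$ is a minimizer of $\int_\BR(\frac12|U'|^2+W(U))$ with $U(-\infty)=a_i$ and $U(+\infty)=a_j$. A solution of \eqref{eq} is an \emph{entire minimizer} if $J(u,\Omega)\le J(u+\varphi,\Omega)$ for all bounded open $\Omega$ and all $\varphi\in H^1_0(\Omega;\BR^2)$.

\begin{definition}\label{def}
A solution $u$ of \eqref{eq} is a \emph{triple-junction solution} if three rays from the origin divide the plane into sectors $\Omega_1,\Omega_2,\Omega_3$ of opening less than $\pi$ such that:
\begin{itemize}
\item $u(x)\to a_i$ as $\dist(x,\pa\Omega_i)\to\infty$ with $x\in\Omega_i$;
\item for $i\ne j$ there is a minimizing connection $U_{ij}$ such that, as $t\to+\infty$, $u(t\tau_{ij}+sn_{ij})\to U_{ij}(s)$ locally uniformly in $s$.
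\end{itemize}
Here $\tau_{ij}$ is the direction of the ray between $\Omega_i$ and $\Omega_j$, and $n_{ij}$ is its unit normal pointing into $\Omega_j$.
\end{definition}

The definition only prescribes the behavior of $u$ at infinity. Our main result is that this determines the solution.

\begin{theorem}\label{thm:main}
Assume \textup{(H1)--(H3)}, and let $u$ be a triple-junction solution.
\begin{itemize}
\item[1.] Uniqueness. Every triple-junction solution has the form $u(Qx+x_0)$ with $Q\in O(2)$ and $x_0\in\BR^2$.
\item[2.] Structure. The map $u$ is a diffeomorphism of $\BR^2$ onto the open region $\CT$ enclosed by its three connections, and
\begin{equation}\label{spacelike}
\Big|\frac12|\na u|^2-W(u)\Big|<|\det\na u|\quad\text{in }\BR^2.
\end{equation}
\item[3.] Minimality. The map $u$ is an entire minimizer.
\item[4.] Symmetry. If $W$ is invariant under a group $G\subset O(2)$, then, after an isometry of the domain, $u(\Theta x)=\Theta u(x)$ for all $\Theta\in G$.
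\end{itemize}
\end{theorem}

\begin{corol}\label{cor}
Assume \textup{(H1)--(H4)}. Up to isometries of the domain, there are exactly seven bounded entire minimizers: the three wells, the three one-dimensional connections, and one triple-junction solution.
\end{corol}

The curvature hypothesis cannot be removed. We identify $\BR^2$ with $\mathbb C$ and put $\omega=e^{2\pi i/3}$.

\begin{theorem}\label{thm:break}
For $\delta>0$, the $D_3$-invariant polynomial
\[
W_\delta(u)=|u^3-1|^2\,\big(|u|^4+\delta\big)\,\big(|u^3+\tfrac18|^2+\delta^2\big)
\]
satisfies \textup{(H1), (H2), (H4)} and $K\le0$, and its minimizing connections are nondegenerate. If $\delta$ is small, no bounded entire minimizer satisfies $u(\omega x)=\omega u(x)$. Moreover, there are then at least three minimizing triple-junction solutions, no two of which differ by an isometry of the domain.
\end{theorem}

Nonpositive curvature gives instead an a priori estimate, opposite in direction to \eqref{spacelike}.

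\begin{theorem}\label{thm:modica}
Let $W\in C^\infty(\BR^2;[0,\infty))$ satisfy $W\Delta W\ge|\na W|^2$. Then every bounded solution of \eqref{eq} satisfies
\[
\frac12|\na u|^2+|\det\na u|\le W(u),
\]
and $R^{-1}J(u,B_R)$ is nondecreasing in $R$. This applies in particular to $W=\prod_{i=1}^N|u-a_i|^2$, for any number and position of the wells.
\end{theorem}

\begin{rmk}\label{rmk:ex}
Hypotheses (H1)--(H4) hold for the quartic potential $W=|u|^4-|u|^2-\frac23\re u^3+\frac23$ of \cite{Geng}. For (H3), one computes
\[
W\Delta W-|\na W|^2=-\frac83(1-|u|^2)\prod_{i=1}^3(1+2a_i\cdot u).
\]
For (H2), note that $\pa_1W=s(4(s-1)^2+4u_2^2-1)\le0$ when $s=u_1+\frac12\le0$, and that $W(1+re^{i\vartheta})=3r^2+(4\cos\vartheta-\frac23\cos3\vartheta)r^3+r^4$ increases in $r$ when $|\vartheta|\le\frac\pi3$. For (H4), see \cite[Lemma 2.1]{Geng}.

The hypotheses also hold for
\[
W=e^{-t\psi(u)}\prod_{i=1}^3|u-a_i|^2,
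\]
where $M$ is any acute triangle, $\psi\in C_c^\infty(\BR^2)$ is any function with $\Delta\psi>0$ on $M$, and $t>0$ is small. Here $\Delta\log W=-t\Delta\psi$. The logarithmic derivative of the product along outer normal rays of $M$ is bounded below by a positive constant on the support of $\psi$, which gives (H2). Finally, (H4) follows by perturbation from $t=0$, where Lemma \ref{lem:nondeg} applies. Thus the class is infinite dimensional, and it requires neither symmetry nor equal surface tensions.
\end{rmk}

Triple-junction solutions were first constructed by Bronsard-Gui-Schatzman \cite{BGS}, by minimizing among $D_3$-equivariant maps. Alikakos-Fusco \cite{AF1} treated general reflection groups, and Fusco \cite{Fusco} used rotations only. Entire minimizers with a triple-junction blow-down were obtained without symmetry by Alikakos-Geng \cite{AG} and Sandier-Sternberg \cite{SS}. Their asymptotics were determined by Geng \cite{Geng1,Geng2}. For four-junctions, see the recent work \cite{AFG}. These results do not address uniqueness.

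The closest earlier work is \cite{Geng}. There Geng asked whether a minimizing triple junction of a $D_3$-invariant potential must be equivariant, and for which potentials it is unique. He proved both properties for minimizers of the quartic potential above, using an explicit solution and an algebraic calibration identity. Theorem \ref{thm:break} shows that the answer to the first question is negative in general. In particular, the equivariant constructions need not produce entire minimizers. Theorem \ref{thm:main} gives a geometric criterion for uniqueness, and it covers all critical points. It is therefore new for the quartic potential as well.

We note two limits of these results. Hypotheses (H1)--(H3) force each $D^2W(a_i)$ to be a multiple of the identity (Lemma \ref{lem:range}), so anisotropic wells are not covered by Theorem \ref{thm:main}. Theorem \ref{thm:break} does not assert that equivariant solutions are linearly unstable.

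Modica's inequality $\frac12|\na u|^2\le W(u)$ holds for all bounded entire scalar solutions \cite{Modica}. For systems it would imply the strong monotonicity formula \cite{Alikakos}, but it is false in general \cite{Smyrnelis,Sourdis}. See \cite{Bethuel,LT} for recent progress on monotonicity in the vector case. To our knowledge, Theorem \ref{thm:modica} is new already for $W=|u^3-1|^2$.

We now describe the idea behind Theorem \ref{thm:main}. Since the stress-energy tensor is divergence free, every solution has a companion map $Y:\BR^2\to\BR^2$ with
\begin{equation}\label{defY}
\na Y=\na u^T\na u+\Big(W(u)-\frac12|\na u|^2\Big)I.
\end{equation}
This is the gradient of the stress function used in \cite{Smyrnelis}. The pair $(u,Y)$ is weakly conformal for the metric $g-|dY|^2$ of signature $(2,2)$, and \eqref{spacelike} says that it is a spacelike immersion. We prove the two-point estimate
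\[
|Y(x)-Y(x')|<d(u(x),u(x')),\qquad x\ne x',
\]
where $d$ is the distance of $g$. Positive curvature gives a strong maximum principle for this inequality. We establish the inequality when $x$ is one particular point deep inside a phase, and then propagate it to all $x$. It follows that $u$ is a diffeomorphism and that $Y\circ u^{-1}$ generates a calibration, which gives minimality and uniqueness. For the quartic potential this is the calibration of \cite{Geng}. It can be viewed as a diffuse form of the paired calibrations of Lawlor-Morgan \cite{LM}.

Several ideas are adapted from other settings. The identities \eqref{bochner} are analogues of the Bochner formulas of Schoen-Yau \cite{SY}. Excluding light rays in order to prove that a surface is spacelike is a theme of the theory of maximal surfaces \cite{BS,LTW}. Two-point maximum principles were applied to scalar Modica estimates in \cite{AX}.

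Section \ref{sec:pre} collects the geometry of $g$, the differential identities and the asymptotics. Section \ref{sec:two} proves the two-point estimate. Theorems \ref{thm:main}, \ref{thm:break} and \ref{thm:modica} are proved in Sections \ref{sec:main}, \ref{sec:break} and \ref{sec:modica}.

\section{Preliminaries}\label{sec:pre}

\subsection{The Jacobi metric and heteroclinic connections}\label{sub:metric}
In this subsection we assume (H1) and (H2). A minimizing connection satisfies $\frac12|U_{ij}'|^2=W(U_{ij})$, and its orbit is a shortest path of length $\sigma_{ij}=d(a_i,a_j)$; see \cite{SS}. Let $\gamma_{ij}:[0,\sigma_{ij}]\to\BR^2$ be its parametrization by $g$-arclength. By (H2) we have $W\circ\Pi\le W$. Hence $\Pi$ does not increase $g$-length, and the restriction of $d$ to $M$ is the intrinsic distance of $M$. Also $\pa_\nu W\ge0$ on each side of $M$, where $\nu$ is the outer normal.

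\begin{lemma}\label{lem:range}
A bounded solution with $\inf\dist(u,M)=0$ takes values in $M$. In particular, connections lie in $M$. A triple-junction solution takes values in $\inte M$. If \textup{(H3)} holds, then $D^2W(a_i)=\mu_i^2I$ for some $\mu_i>0$.
\end{lemma}

\begin{proof}
The function $\frac12\dist(v,M)^2$ is convex, with gradient $v-\Pi v$. By (H2), $\dist(u,M)^2$ is a bounded subharmonic function on $\BR^2$, so it is constant.

Let $\ell$ be the distance to the line containing one side of $M$. Since $\pa_\nu W\ge0$ on that side, $\Delta\ell(u)=-\pa_\nu W(u)\le C\ell(u)$. Thus $\ell(u)>0$ or $\ell(u)\equiv0$. The second case is impossible for a triple-junction solution.

Finally, write the quadratic part of $W$ at $a_i$ as $r^2f(\vartheta)$, the corner of $M$ being $\vartheta_-\le\vartheta\le\vartheta_+$. By (H3), $\log f$ is concave on this interval. By (H2), $f'(\vartheta_-)\le0\le f'(\vartheta_+)$. So $f$ is constant on the interval, and hence everywhere.
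\end{proof}

Suppose now that $D^2W(a_i)=\mu_i^2I$ for all $i$. Let $\zeta$ be the coordinate $u-a_i$, rotated so that the positive real axis bisects the corner of $M$. Then
\begin{equation}\label{cone}
g=(1+O(|\zeta|))\,|d\xi|^2,\qquad \xi=\tfrac12\mu_i\zeta^2.
\end{equation}
In the variable $\xi$ the corner has opening less than $\pi$, because $M$ is acute. So no shortest path in $M$ has a well as an interior point, and the $\sigma_{ij}$ satisfy the strict triangle inequalities. By the unstable manifold theorem,
\begin{equation}\label{tail}
U_{ij}(s)=a_i+e^{\mu_is}v_{ij}+O(e^{2\mu_is})\quad\text{as }s\to-\infty,
\end{equation}
where the vector $v_{ij}\ne0$ determines the connection.

Two different minimizing orbits with a common endpoint can meet only at wells. Otherwise we could switch from one to the other and obtain a shortest path with a corner. Consider a disc $D$ bounded by $m\in\{2,3\}$ such orbits, with Euclidean angles $\alpha_i$ at the wells. Apply the Gauss-Bonnet formula after cutting the corners along $|\zeta|=\e$, and let $\e\to0$. This gives
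\begin{equation}\label{GB}
2\sum_i\alpha_i=(m-2)\pi+\int_DK\,dA_g.
\end{equation}

Fix $\beta>2$ such that all angles of $M$ are less than $\pi/\beta$. For a given well and small $\e>0$, let $M_\e$ be obtained from $M$ by removing the corner $\{\re\zeta^\beta<\e^\beta\}$ at that well.

\begin{lemma}\label{lem:alex}
Under \textup{(H1)--(H3)}, $(M,d)$ and $(M_\e,d)$ are geodesic spaces of nonnegative curvature in the sense of Alexandrov.
\end{lemma}

\begin{proof}
The curves $\{\re\xi^{\beta/2}=c\}$ are transversal to the sides of the corner. Since $\beta/2>1$, they have strictly positive curvature in the $\xi$-plane as boundaries of the regions $\{\re\xi^{\beta/2}\ge c\}$. The dilations of $g$ at the well converge to $|d\xi|^2$ smoothly away from the vertex. So the same holds for $g$ when $c$ is small.

Shortest paths in $M$ are smooth geodesics between their endpoints. It follows that $\re\zeta^\beta$ cannot have a small interior minimum along such a path. Therefore, removing any of the three corners leaves a convex subset of $(M,d)$.

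If all three corners are removed, we obtain a Riemannian disc with $K\ge0$. Its boundary arcs have nonnegative geodesic curvature, since $\pa_\nu W\ge0$ on the sides, and its angles are less than $\pi$. Such a disc has nonnegative Alexandrov curvature. This property passes to Gromov-Hausdorff limits, hence to $M$ and $M_\e$; see \cite[Chapter 10]{BBI}.
\end{proof}

We use the following facts about complete Alexandrov spaces of nonnegative curvature.
\begin{enumerate}
\item[(A1)] For a point $o$ and a unit speed shortest path $\gamma$, the function $d(o,\gamma(s))^2-s^2$ is concave. If the space is Riemannian near $v\ne o$, and $n$ is the terminal unit tangent of a shortest path from $o$ to $v$, then $d(o,\exp_v\eta)\le|d(o,v)n+\eta|$ for small $\eta$. These are forms of Toponogov's theorem \cite{BBI}.
\item[(A2)] Gluing two such surfaces along a length preserving identification of their boundaries gives another such surface. This is Alexandrov's gluing theorem; see \cite{Petrunin}.
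\item[(A3)] A $1$-Lipschitz map from a subset into $\BR^2$ has a $1$-Lipschitz extension to the whole space \cite[Theorem A]{LS}.
\end{enumerate}

\subsection{Differential identities}
In this subsection $W\ge0$ is any smooth potential. Subscripts $z,\bar z,u,\bar u$ denote Wirtinger derivatives, with $z=x_1+ix_2$. For a solution $u$ put $p=u_z$ and $q=u_{\bar z}$. Then
\[
\tfrac12|\na u|^2=|p|^2+|q|^2,\qquad \det\na u=|p|^2-|q|^2,\qquad p_{\bar z}=q_z=\tfrac12W_{\bar u}.
\]
Equation \eqref{defY} reads
\begin{equation}\label{Yz}
Y_z=W(u),\qquad Y_{\bar z}=2\bar pq.
\end{equation}
Both mixed derivatives equal $W_uq+W_{\bar u}\bar p$, so $Y$ exists and is unique up to a constant. Under an orthogonal change of the variable $x$, $Y$ transforms as a vector field. Set $X=(u,Y)$, write $\langle\cdot,\cdot\rangle$ for the form $g-|dY|^2$, and define
\begin{equation}\label{lambda}
\lambda=(2|p|^2-W)(W-2|q|^2)=(\det\na u)^2-\big(\tfrac12|\na u|^2-W\big)^2.
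\end{equation}

\begin{lemma}\label{lem:id}
Let $L=\log W$. The following hold where $W(u)>0$.
\begin{itemize}
\item[(i)] $\langle \pa_hX,\pa_hX\rangle=\lambda|h|^2$ for every $h\in\BR^2$.
\item[(ii)] Where they are finite, $H_+=\log(2|p|^2/W)$ and $H_-=\log(2|q|^2/W)$ satisfy
\begin{equation}\label{bochner}
\begin{split}
\Delta H_+&=8\re\pa_z\big((e^{-H_+}-1)L_{\bar u}\bar p\big)+(\Delta L)(u)\det\na u,\\
\Delta H_-&=8\re\pa_{\bar z}\big((e^{-H_-}-1)L_{\bar u}\bar q\big)-(\Delta L)(u)\det\na u.
\end{split}
\end{equation}
\item[(iii)] Suppose $2|p|^2=2|q|^2=W$ at $x_0$. Express $u$ in $g$-normal coordinates centered at $u(x_0)$. Then, after a rotation of the domain, $\pa_2X=0$, $\pa_1u\neq0$ and $\Delta X\in\BR\,\pa_1X$ at $x_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Expand $2W|ph+q\bar h|^2-|Wh+2\bar pq\bar h|^2$. The terms containing $h^2$ or $\bar h^2$ cancel, and the rest is $\lambda|h|^2$.

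(ii) The equation gives $p_{\bar z}/p=e^{-H_+}L_{\bar u}\bar p$. Hence
\[
(\log|p|^2)_{z\bar z}=2\re\pa_z(e^{-H_+}L_{\bar u}\bar p).
\]
Since $\pa_{\bar z}(L_up)-\pa_z(L_uq)=L_{u\bar u}\det\na u$, we also have
\[
(L\circ u)_{z\bar z}=\pa_z(L_uq+L_{\bar u}\bar p)=2\re\pa_z(L_{\bar u}\bar p)-L_{u\bar u}\det\na u.
\]
Subtracting gives the first identity. The second follows by reflecting the domain.

(iii) Rotate so that $p=q$ at $x_0$. In the original target coordinates, $\pa_2X=0$ and $\pa_1X=(2p,2W)$. The Laplacian of $u$ in normal coordinates is its tension field, which equals
\[
4(u_{z\bar z}+L_upq)=4|p|^2L_{\bar u}+4p^2L_u=4\re(L_up)\cdot2p.
\]
Likewise $\Delta Y=4W(L_uq+L_{\bar u}\bar p)=4\re(L_up)\cdot2W$.
\end{proof}

\subsection{Asymptotic behavior at infinity}
Near a nondegenerate well, $\Delta|u-a_i|\ge k^2|u-a_i|$ for some $k>0$. By comparison and interior estimates, if $u$ is close to $a_i$ on $B_r(x)$, then $|u(x)-a_i|+|\na u(x)|\le Ce^{-cr}$. In particular, a triple-junction solution satisfies
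\begin{equation}\label{decay}
|u-a_i|+|\na u|+|\na Y|\le Ce^{-c\dist(x,\pa\Omega_i)}\quad\text{in }\Omega_i.
\end{equation}

\begin{lemma}\label{lem:limit}
For a triple-junction solution, $Y$ is bounded. There are points $Y_1,Y_2,Y_3$ with $Y_j-Y_i=\sigma_{ij}n_{ij}$ such that the limit points of $X(x)$ as $|x|\to\infty$ are exactly
\[
\big(\gamma_{ij}(s),\,Y_i+sn_{ij}\big),\qquad 0\le s\le\sigma_{ij},\quad i\ne j.
\]
\end{lemma}

\begin{proof}
Integrating \eqref{decay} in the direction of the bisector of $\Omega_i$, we find $Y_i$ with $|Y-Y_i|\le Ce^{-c\dist(x,\pa\Omega_i)}$ in $\Omega_i$. By \eqref{defY} and elliptic estimates, $\pa_sY(t\tau_{ij}+sn_{ij})\to|U_{ij}'(s)|^2n_{ij}$ as $t\to\infty$. Since $|U_{ij}'|^2=\sqrt{2W(U_{ij})}\,|U_{ij}'|$ is the $g$-speed of the connection, integration in $s$ proves the lemma.
\end{proof}

The next proposition relates Definition \ref{def} to minimizers. It is not used in the proof of Theorem \ref{thm:main}. Asymptotics of this kind are due to Geng \cite{Geng1,Geng2}. We derive the form we need from \cite{SS}, by a conservation law argument in the spirit of \cite{Gui}.

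\begin{proposition}\label{prop:asym}
Assume \textup{(H1), (H4)} and the strict triangle inequalities for $\sigma_{ij}$. Every bounded entire minimizer is a well, a one-dimensional minimizing connection, or a triple-junction solution. The third case occurs.
\end{proposition}

\begin{proof}
We recall three known facts. Let $u$ be a bounded entire minimizer.
\begin{itemize}
\item[(a)] For any $x_k$ and $r_k\to\infty$, a subsequence of $u(x_k+r_k\,\cdot)$ converges in $L^1_{loc}$ to a locally minimizing partition with weights $\sigma_{ij}$. This is \cite[Proposition 3.1]{SS}, whose proof is unchanged when the centers move. By the density estimate \cite{AF2}, the convergence is locally uniform off the interface.
\item[(b)] The interface of such a partition is empty, a line, or a triod with the angles of Young's law. Indeed, it consists locally of segments meeting in triple points, and the nontrivial minimizing cones are lines and triods \cite{Morgan,SS}. If there is a triple point, the monotonicity formula shows that the partition is a cone about it. Two parallel lines are not minimizing.
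\item[(c)] For $x_k=0$ the limit is a cone. If one such blow-down is constant, then $u$ is constant. If one has two phases, then $u$ is a one-dimensional minimizing connection. There is a bounded entire minimizer all of whose blow-downs are triods. See \cite[Theorems 1.1, 1.3 and Section 3]{SS} and \cite{AF2}.
\end{itemize}
It remains to treat a minimizer whose blow-downs are all triods centered at the origin. As $\na Y$ is symmetric, $Y=\na\phi$ for some function $\phi$.

Fix $\Lambda$ large and then $\e\ll1/\Lambda$. For each large dyadic $r$, choose a triod approximating $u$ at scale $r$. Consider the part of its $i$-th sector in $\{r/2<|x|<2r\}$ at distance more than $\e r$ from the triod. There $|D^2\phi|\le Ce^{-cr}$, and consecutive such sets overlap. Hence there is an affine function $\ell_i$ such that, on the set of scale $r$,
\begin{equation}\label{affine}
|\phi-\ell_i|+|\na(\phi-\ell_i)|\le Ce^{-cr}.
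\end{equation}

Let $|x_k|\to\infty$ with $\inf_kW(u(x_k))>0$. By (a) and (b), for all $r\ge r_0$ the map $u(x_k+r\,\cdot)$ is close on $B_{4\Lambda}$ to a partition whose interface is a line or a triod through the origin. Here $r_0$ is independent of $k$. We regard a line as having its vertex at infinity. At scale $r=|x_k|/\Lambda$ the vertex is at distance about $\Lambda$, and halving the scale doubles the distance. By induction, the vertex stays outside $B_{\Lambda/2}$ at all scales $r=2^{-m}|x_k|/\Lambda\ge r_0$.

At each of these scales, $B_r(x_k)$ minus a thin strip consists of two pieces on which $u$ is close to $a_i$ and to $a_j$. Consecutive pieces overlap, so the pair $(i,j)$ does not depend on the scale. Integrating $D^2\phi$ downward from the largest scale, we get \eqref{affine} on these pieces too, with $\ell_i$ and $\ell_j$ respectively.

A subsequence of $u(x_k+\cdot)$ converges to an entire minimizer with a two-phase blow-down. By (c) it equals $U_{ij}(x\cdot n-h)$ for some $n$ and $h$, where we normalize $\int s|U_{ij}'|^2ds=0$. By \eqref{affine}, the functions $(\phi-\ell_i)(x_k+\cdot)$ and $(\phi-\ell_j)(x_k+\cdot)$ converge. Their limits have Hessian $|U_{ij}'(x\cdot n-h)|^2\,n\otimes n$, and they vanish as $x\cdot n\to-\infty$ and $x\cdot n\to+\infty$ respectively. Subtracting,
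\[
(\ell_j-\ell_i)(x_k+x)\to\sigma_{ij}(x\cdot n-h).
\]
Thus $x_k$ stays at bounded distance from the fixed line $\{\ell_i=\ell_j\}$, and $u-U_{ij}((\ell_j-\ell_i)/\sigma_{ij})\to0$ on discs of fixed radius about $x_k$.

It follows that only finitely many triods can be blow-downs. The set of blow-downs is connected, so there is just one. Since the sequence $x_k$ was arbitrary, both conditions of Definition \ref{def} hold for this triod.
\end{proof}

\section{A two-point estimate}\label{sec:two}

In this section we assume (H1)--(H3), and $u$ is a triple-junction solution.

\begin{proposition}\label{prop:two}
We have $\lambda>0$ in $\BR^2$. Moreover, for all $i$ and all $x\ne x'$,
\begin{align}
|Y(x)-Y_i|&<d(u(x),a_i),\label{vertex}\\
|Y(x)-Y(x')|&<d(u(x),u(x')).\label{twopoint}
\end{align}
\end{proposition}

\subsection{Comparison principles}
For $v\in M$ and $y\in\BR^2$ define
\[
F_{v,y}(x)=|Y(x)-y|-d(u(x),v).
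\]
We write $F_{x_0}$ for this function when $(v,y)=X(x_0)$. By (A1), the function $d(v,\gamma_{ij}(s))^2-|y-Y_i-sn_{ij}|^2$ is concave in $s$. Lemma \ref{lem:limit} therefore gives
\begin{equation}\label{infty}
|y-Y_i|\le d(v,a_i)\ \text{ for all }i\quad\Longrightarrow\quad\limsup_{|x|\to\infty}F_{v,y}(x)\le0.
\end{equation}
If the three inequalities on the left are strict, so is the conclusion.

\begin{lemma}\label{lem:touch}
Let $(\widehat M,\hat d)$ be a complete Alexandrov surface of nonnegative curvature which contains an open set $O\subset\inte M$, with the metric $g$, as an open subset. Let $o\in\widehat M$, $y\in\BR^2$, and put $F=|Y-y|-\hat d(o,u)$ on $u^{-1}(O)$. Suppose that $F\le0$ near $x_0$, $F(x_0)=0$ and $u(x_0)\ne o$. Then $F\equiv0$ and $\lambda\equiv0$ near $x_0$.
\end{lemma}

\begin{proof}
Fix $x$ near $x_0$. Put $v=u(x)$, $r=|Y(x)-y|$ and $\rho_0=\hat d(o,v)$. Both $r$ and $\rho_0$ are bounded away from zero. By (A1), the smooth function $\rho=|\rho_0n+\exp_v^{-1}(\cdot)|_g$ touches $\hat d(o,\cdot)$ from above at $v$. So $f=|Y-y|-\rho(u)$ touches $F$ from below at $x$.

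At $v$, the function $\rho$ has unit gradient and Hessian $(g-d\rho^2)/\rho_0$ with respect to $g$. In particular $|\rho_u|^2=W/2$ holds to first order at $v$. With $b=\rho_{\bar u}(v)$, we obtain
\begin{equation}\label{eik}
|b|^2=\frac W2,\qquad \frac12W_u=\rho_{uu}b+\rho_{u\bar u}\bar b,\qquad \rho_{u\bar u}=\frac W{2\rho_0}.
\end{equation}
Rotate the domain so that $Y(x)-y=r$ is real, and put $P=p-b$ and $Q=q-b$ at $x$. By \eqref{Yz},
\begin{equation}\label{factor}
f_z=\frac W2+p\bar q-\bar bp-b\bar q=P\bar Q.
\end{equation}
The second derivatives at $x$ are
\begin{align*}
|Y-y|_{z\bar z}&=\re\big(W_u(p+q)\big)+\frac1r|(\im Y)_z|^2,\\
(\rho\circ u)_{z\bar z}&=\rho_{u\bar u}(|p|^2+|q|^2)+2\re(\rho_{uu}pq)+\re(W_ub).
\end{align*}
Substituting for $W_u$ from \eqref{eik}, we find
\[
f_{z\bar z}=\frac1r|(\im Y)_z|^2-\rho_{u\bar u}(|P|^2+|Q|^2)-2\re(\rho_{uu}PQ).
\]
Moreover,
\[
|(\im Y)_z|^2=\Big|p\bar q-\frac W2\Big|^2=|\bar bP+b\bar Q+P\bar Q|^2=\frac W2(|P|^2+|Q|^2)+O(|PQ|).
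\]
Since $|PQ|=|f_z|$, it follows that
\[
f_{z\bar z}=\frac W2\Big(\frac1r-\frac1{\rho_0}\Big)(|P|^2+|Q|^2)+O(|f_z|).
\]
As $f(x)=r-\rho_0\le0$, we have $\Delta f+C|\na f|-Cf\ge0$ at $x$, with $C$ independent of $x$ near $x_0$. Thus $F$ satisfies this inequality in the barrier sense. The strong maximum principle \cite{Calabi} gives $F\equiv0$ near $x_0$.

Each $f$ now has a local maximum at its contact point. By \eqref{factor}, $p=b$ or $q=b$ there, and hence $\lambda=0$.
\end{proof}

\begin{lemma}\label{lem:slide}
Let $M'$ be $M$ or $M_\e$, and let $\Omega=u^{-1}(\inte M')$, $v\in\pa M'$, $y\in\BR^2$. If $F_{v,y}\le0$ on $\pa\Omega$ and $\limsup_{|x|\to\infty}F_{v,y}\le0$, then $F_{v,y}\le0$ in $\Omega$.
\end{lemma}

\begin{proof}
Attach the flat half-cylinder $\pa M'\times[0,\infty)$ to $M'$. By Lemma \ref{lem:alex} and (A2), the resulting surface $\widehat M$ has nonnegative curvature. Let $\rho_t$ be the distance in $\widehat M$ from $(v,t)$. The natural map from $\widehat M$ to the product $M'\times[0,\infty)$ is $1$-Lipschitz, so
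\[
\sqrt{d(v,\cdot)^2+t^2}\le\rho_t\le d(v,\cdot)+t\quad\text{on }M'.
\]
The number $m(t)=\sup_\Omega(|Y-y|-\rho_t(u))$ is continuous in $t$ and negative for large $t$. Suppose $m(t)=0$ for some $t>0$. By the hypotheses and the lower bound for $\rho_t$, the supremum is attained on a nonempty compact subset of $\Omega$. This subset is open by Lemma \ref{lem:touch}, which is impossible. Hence $m(t)<0$ for all $t>0$. Now let $t\to0$.
\end{proof}

\subsection{The estimate near a well}
Let $\pi-\theta_i$ be the opening of $\Omega_i$, so that $\theta_i>0$ and $\sum\theta_i=\pi$. Let $\alpha_i$ be the Euclidean angle of $\CT$ at $a_i$. By \eqref{GB} and (H3), $2\sum\alpha_i>\pi$. Since $\CT\subset M$, we can label the wells so that
\begin{equation}\label{angle}
0<\frac{\theta_1}2<\alpha_1<\frac\pi2.
\end{equation}
From now on $M_\e$ refers to the corner at $a_1$.

\begin{lemma}\label{lem:start}
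There are $x_*\in\BR^2$ and a small $\e>0$ such that $\lambda(x_*)>0$, $u(x_*)\in\pa M_\e$, and $F_{x_*}(x)<0$ for every $x\ne x_*$ with $u(x)\notin\inte M_\e$.
\end{lemma}

\begin{proof}
Translate so that $a_1=0$ and $Y_1=0$. Drop the index $1$ from $\mu_1$, $\theta_1$, $\alpha_1$, $n_{1j}$ and $v_{1j}$. Then $\Omega_1=\{x\cdot n_2<0,\ x\cdot n_3<0\}$. The angle between $n_2$ and $n_3$ is $\theta$, and the angle between $v_2$ and $v_3$ is $\alpha$. Put
\[
E_j=e^{\mu x\cdot n_j},\qquad E=E_2+E_3,\qquad u^0=E_2v_2+E_3v_3,\qquad n_0=\frac{n_2+n_3}{|n_2+n_3|}.
\]
Note that $|u^0|$ is comparable to $E$.

\stp{1}{We have $|u-u^0|+|\na(u-u^0)|=o(E)$ as $E\to0$.}
Let $D_R=\{x\cdot n_2<-R,\ x\cdot n_3<-R\}$. For large $R$, $\Delta|u|\ge(\frac34\mu)^2|u|$ in $D_R$. The maximum principle for bounded functions gives $|u|\le C(E_2^{3/4}+E_3^{3/4})$ in $\Omega_1$. Therefore
\[
|(\Delta-\mu^2)(u-u^0)|\le C|u|^2\le C(E_2^{3/2}+E_3^{3/2}).
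\]
For large $C_1$, the function $w=|u-u^0|+C_1(E_2^{3/2}+E_3^{3/2})$ is thus a bounded subsolution of $\Delta-\mu^2$ in $\Omega_1$.

By Definition \ref{def} and \eqref{tail}, $w\le C_2e^{-\mu R/2}E$ on $\pa D_R$ outside a compact set, with $C_2$ independent of $R$. Hence, for a suitable $C_R$,
\[
w\le C_2e^{-\mu R/2}E+C_Re^{\mu x\cdot n_0}\quad\text{in }D_R.
\]
Since $e^{\mu x\cdot n_0}\le E^{1/\cos(\theta/2)}=o(E)$ and $R$ is arbitrary, $w=o(E)$. Interior estimates give the bound for the gradient.

\stp{2}{The model.}
The map $u^0$ solves \eqref{eq} for $W^0=\frac12\mu^2|u|^2$. It is a diffeomorphism onto the open cone $V$ spanned by $v_2$ and $v_3$. Its companion $Y^0$ can be taken to be a linear combination of $E_2^2$, $E_2E_3$ and $E_3^2$. So $Y^0=\Phi^0(u^0)$ for a homogeneous quadratic map $\Phi^0$. Integrating \eqref{defY} along the rays $x-tn_0$ and using Step 1, we get
\begin{equation}\label{Yexp}
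|Y-Y^0|+|\na(Y-Y^0)|=o(E^2).
\end{equation}

With $m=\mu^2|v_2||v_3|E_2E_3$, we have
\[
|\det\na u^0|=m\sin\alpha\sin\theta,\qquad \tfrac12|\na u^0|^2-W^0(u^0)=m\cos\alpha\,(\cos\theta-1).
\]
Thus, by \eqref{lambda} and \eqref{angle},
\[
\lambda^0=4m^2\sin^2\tfrac\theta2\,\big(\sin^2\alpha-\sin^2\tfrac\theta2\big)>0.
\]
By Lemma \ref{lem:id}(i), $\Phi^0$ strictly shortens every nonzero tangent vector of $V$, measured in the flat metric $|d\xi|^2$ of \eqref{cone}. The cone $V$ is convex in the variable $\xi$. Writing $d^0(v,v')=|\xi(v)-\xi(v')|$, we conclude that
\begin{equation}\label{model}
|\Phi^0(v)-\Phi^0(v')|<d^0(v,v')\qquad\text{for }v\in V,\ v'\in\overline V,\ v\ne v'.
\end{equation}
By \eqref{cone}, we also have $d(v,v')/d^0(v,v')\to1$ as $v,v'\to0$ in $M$.

\stp{3}{Blow-up.}
Let $x_k=-kn_0$ and $\e_k=E_2(x_k)=E_3(x_k)$. By Step 1 and \eqref{Yexp},
\[
\e_k^{-1}u(x_k+\cdot)\to u^0,\qquad \e_k^{-2}Y(x_k+\cdot)\to Y^0\qquad\text{in }C^1_{loc}.
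\]
So $\lambda(x_k)>0$ for large $k$. Choose $\e$, depending on $k$, with $u(x_k)\in\pa M_\e$. The removed corner lies in $\{|v|\le C\e_k\}$. We claim that $x_*=x_k$ works for large $k$.

Otherwise, along a subsequence, there are $x_k'\ne x_k$ with $|u(x_k')|\le C\e_k$ and $F_{x_k}(x_k')\ge0$. Neither $u$ nor any connection takes the value $a_1$. Hence $x_k'\in\Omega_1$ and $E(x_k')\to0$, and Step 1 gives $E(x_k')\le C\e_k$. We may assume that $\e_k^{-1}u(x_k')\to v'\in\overline V$. Then $\e_k^{-2}Y(x_k')\to\Phi^0(v')$.

Passing to the limit in $\e_k^{-2}F_{x_k}(x_k')\ge0$ and using \eqref{model}, we find $v'=v_2+v_3$. This means that $x_k'-x_k\to0$. Now divide $F_{x_k}(x_k')\ge0$ by $\e_k^2|x_k'-x_k|$. In the limit we obtain $\lambda^0(0)\le0$, a contradiction.
\end{proof}

\subsection{Propagation}

\begin{proof}[Proof of Proposition \ref{prop:two}]
We proceed in five steps.

\stp{1}{Proof of \eqref{vertex}.}
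By \eqref{infty} and Lemma \ref{lem:slide} with $M'=M$, we have $F_{a_i,Y_i}\le0$ in $\BR^2$. If equality held somewhere, Lemma \ref{lem:touch} would give $\lambda\equiv0$ in $\BR^2$, contrary to Lemma \ref{lem:start}. This proves \eqref{vertex}. By the strict form of \eqref{infty},
\begin{equation}\label{far}
\limsup_{|x|\to\infty}F_{x_0}(x)<0\quad\text{for every }x_0\in\BR^2.
\end{equation}

Define
\[
S=\{x_0:\ \lambda(x_0)>0\text{ and }F_{x_0}(x)<0\text{ for all }x\ne x_0\}.
\]
We must show that $S=\BR^2$. We will use the criterion
\begin{equation}\label{crit}
\lambda(x_0)>0,\quad F_{x_0}\le0,\quad u^{-1}(u(x_0))=\{x_0\}\quad\Longrightarrow\quad x_0\in S.
\end{equation}
Indeed, the zero set of $F_{x_0}$ is then open and closed in $\BR^2\setminus\{x_0\}$ by Lemma \ref{lem:touch}, and it is bounded by \eqref{far}.

\stp{2}{$S$ is nonempty and open.}
Lemmas \ref{lem:start} and \ref{lem:slide}, together with \eqref{far}, give $F_{x_*}\le0$ in $\BR^2$. By Lemma \ref{lem:start}, $u(x_*)$ has no other preimage. So $x_*\in S$.

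Let $x_0\in S$, and suppose that $x_k\to x_0$, $x_k'\ne x_k$ and $F_{x_k}(x_k')\ge0$. Since $F_{x_k}\to F_{x_0}$ uniformly, \eqref{far} and the definition of $S$ force $x_k'\to x_0$. Dividing by $|x_k'-x_k|$ and passing to the limit gives $\lambda(x_0)\le0$, which is false. Hence $S$ is open.

\smallskip
Suppose now that $S\ne\BR^2$. Then there are an open disc $B\subset S$ and a point $x_0\in\pa B\setminus S$. We take $x_0=0$. By continuity,
\begin{equation}\label{Gpos}
\Gamma(x,x'):=d(u(x),u(x'))^2-|Y(x)-Y(x')|^2\ge0\quad\text{on }\overline B\times\BR^2.
\end{equation}
By \eqref{lambda}, $\det\na u\ne0$ in $B$. After a reflection we may assume that it is positive. Then
\[
2|p|^2>W(u)>2|q|^2\quad\text{in }B.
\]

\stp{3}{If $\lambda(0)=0$, then $2|p|^2=2|q|^2=W$ at $0$, and $D^2\lambda(0)$ has rank one.}
The function $\Gamma$ is smooth and symmetric near $(0,0)$. Hence $\Gamma(m+\frac h2,m-\frac h2)$ is even in $h$. By Lemma \ref{lem:id}(i) it equals $\lambda(m)|h|^2+O(|h|^4)$. Taking $m=h/2$ and using \eqref{Gpos}, we get $\lambda(h/2)\ge-C|h|^2$ for all small $h$. Thus $\na\lambda(0)=0$.

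Suppose that $2|p|^2=W$ at $0$. In $B$ near $0$ we have $H_+>0$, and \eqref{bochner} and (H3) give $\Delta H_+\le C(|\na H_+|+H_+)$. By Hopf's lemma, $\na H_+(0)$ is a positive multiple of the inner normal of $B$. If $2|q|^2=W$ at $0$, the same argument applies to $-H_-$.

So each factor of $\lambda$ that vanishes at $0$ has a nonzero gradient along the inner normal. Since $\na\lambda(0)=0$, both factors vanish, and the claim follows.

\stp{4}{In fact $\lambda(0)>0$.}
Suppose not, and use the coordinates of Lemma \ref{lem:id}(iii). In normal coordinates $\eta$, with $K$ evaluated at the center,
\begin{align*}
g_\eta(a,a)&=|a|^2-\tfrac K3(\eta\wedge a)^2+O(|\eta|^3|a|^2),\\
d(\eta,\eta')^2&=|\eta-\eta'|^2-\tfrac K3(\eta\wedge\eta')^2+O\big((|\eta|+|\eta'|)^5\big).
\end{align*}
In this step $\langle\cdot,\cdot\rangle$ denotes the constant form of signature $(2,2)$, and subscripts denote directional derivatives. Since $\na u(0)$ has rank one, the wedge terms are of higher order along $u$. For unit vectors $h$ we get
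\begin{align}
\langle X_h,X_h\rangle&=\lambda+O(|x|^3),\qquad \langle X_1,X_2\rangle=O(|x|^3),\label{conf}\\
\Gamma(sh,-sh)&=\tfrac43s^4\langle X_h,X_{hhh}\rangle(0)+O(|s|^5).\label{chord}
\end{align}
If $h$ is not tangent to $\pa B$, then one of $\pm sh$ lies in $B$ for small $s$. By \eqref{Gpos}, \eqref{chord} and continuity, $\langle X_h,X_{hhh}\rangle\ge0$ at $0$ for every $h$.

Write $h=(\cos t,\sin t)$ and $\mathcal Q(t)=\frac12\lambda_{hh}(0)$. From here on all quantities are evaluated at $0$. Differentiating the first identity in \eqref{conf} twice in the direction $h$ gives
\begin{equation}\label{Qineq}
\mathcal Q(t)-\langle X_{hh},X_{hh}\rangle=\langle X_h,X_{hhh}\rangle\ge0.
\end{equation}
Since $X_2=0$, differentiating $\langle X_2,X_2\rangle$ twice and $\langle X_1,X_2\rangle$ once gives
\[
\mathcal Q(t)=\langle X_{2h},X_{2h}\rangle,\qquad\langle X_1,X_{2h}\rangle=0,\qquad\text{where }X_{2h}=\cos t\,X_{12}+\sin t\,X_{22}.
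\]
Also $\langle X_1,X_1\rangle=0$. Since $X_{11}+X_{22}\in\BR X_1$,
\[
X_{hh}\in\sin2t\,X_{12}-\cos2t\,X_{22}+\BR X_1.
\]
Therefore $\langle X_{hh},X_{hh}\rangle=\mathcal Q(2t-\frac\pi2)$, and \eqref{Qineq} becomes
\[
\mathcal Q(t)\ge\mathcal Q(2t-\tfrac\pi2)\quad\text{for all }t.
\]
Both sides have the same mean, so they are equal. But by Step 3, $\mathcal Q(t)=c\cos^2(t-t_0)$ with $c>0$, and the two sides have different least periods. This is a contradiction.

\stp{5}{The value $u(0)$ has no other preimage.}
Suppose $u(x_1)=u(0)$ with $x_1\ne0$. By \eqref{Gpos}, $X(x_1)=X(0)$. Let $h$ point into $B$ and let $h'$ be arbitrary. Expanding $\Gamma(sh,x_1+sh')\ge0$ as $s\downarrow0$ shows that the form $\langle\cdot,\cdot\rangle$ is nonnegative on $dX(0)h-dX(x_1)h'$. Changing both signs and using continuity, we see that it is nonnegative on the sum of the images of $dX(0)$ and $dX(x_1)$.

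In signature $(2,2)$ such a subspace has dimension at most two. So the image of $dX(x_1)$ is contained in the image of $dX(0)$, which is a positive definite plane by Step 4. Moreover $dX(x_1)\ne0$, because $Y_z=W>0$. Hence $\lambda(x_1)>0$, and $u$ is a local diffeomorphism at $x_1$. Every $x\in B$ close to $0$ then has the same image as some $x'$ close to $x_1$. This gives $F_x(x')\ge0$, contrary to $x\in S$.

\smallskip
By \eqref{Gpos}, Steps 4 and 5, and \eqref{crit}, we have $0\in S$. This contradiction shows that $S=\BR^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We keep the assumptions of Section \ref{sec:two}. By \eqref{vertex},
\[
d(a_i,u(x))+d(u(x),a_j)>|Y_i-Y_j|=\sigma_{ij}.
\]
Thus $u$ avoids every shortest path between two wells, and in particular $\pa\CT$. By Proposition \ref{prop:two}, $u$ is an injective local diffeomorphism and satisfies \eqref{spacelike}. By Lemma \ref{lem:limit}, it is proper as a map into $\BR^2\setminus\pa\CT$. Its image is therefore the bounded component $\CT$. This proves part 2.

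On $\CT$ we define
\[
\Phi=Y\circ u^{-1},\qquad \CN=\na u\circ u^{-1},\qquad c=\frac{\frac12|\CN|^2-W}{\det\CN}.
\]
Then $|c|<1$ by \eqref{spacelike}. By \eqref{twopoint} and Lemma \ref{lem:limit}, $\Phi$ extends to a $1$-Lipschitz map on $(\overline\CT,d)$ with
\begin{equation}\label{bdry}
\Phi(\gamma_{ij}(s))=Y_i+sn_{ij}.
\end{equation}

\begin{lemma}\label{lem:cal}
At every point of $\CT$, and for every $2\times2$ matrix $Z$,
\begin{equation}\label{cal}
\frac12|Z|^2+W-\tr(D\Phi\,Z)-c\det Z=\frac12|Z-\CN|^2-c\det(Z-\CN).
\end{equation}
The right side is at least $\frac12(1-|c|)|Z-\CN|^2$.
\end{lemma}

\begin{proof}
By \eqref{defY}, $D\Phi\,\CN=\CN^T\CN-c(\det\CN)I$. Hence $D\Phi^T=\CN-c\Cof\CN$. Now expand $\det(Z-\CN)=\det Z-\Cof\CN:Z+\det\CN$, and use $W=\frac12|\CN|^2-c\det\CN$. The last assertion follows from $|\det A|\le\frac12|A|^2$.
\end{proof}

For the quartic potential, $c\equiv-\frac13$ and \eqref{cal} is the identity found in \cite{Geng}.

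\begin{proof}[Proof of part 1]
Let $\tilde u$ be a second triple-junction solution, with associated objects $\tilde\CT,\tilde\Phi,\tilde\CN,\tilde c$. Each of the Jordan domains $\CT$ and $\tilde\CT$ avoids the boundary of the other, so they are equal or disjoint. Suppose they are disjoint. In each of $\CT$, $\tilde\CT$ and $\BR^2\setminus M$, join one point to the three wells by disjoint arcs. This embeds the graph $K_{3,3}$ in the plane, which is impossible. Thus $\tilde\CT=\CT$.

The triangles $Y_1Y_2Y_3$ and $\tilde Y_1\tilde Y_2\tilde Y_3$ have the same side lengths. After an orthogonal change of variable in $\tilde u$ and the addition of a constant to $\tilde Y$, they coincide. The two solutions then have the same sectors, and $\tilde\Phi=\Phi$ on $\pa\CT$ by \eqref{bdry}. On large circles they run around $\pa\CT$ in the same direction, so their Jacobians have the same sign. We may assume it is positive.

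Let $\mathcal D\ge0$ be the right side of \eqref{cal} at the point $\tilde u(x)$, with $Z=\na\tilde u(x)$. The corresponding expression formed with $\tilde\Phi,\tilde\CN,\tilde c$ vanishes. Subtracting,
\[
\mathcal D=\dv\big((\tilde\Phi-\Phi)(\tilde u)\big)+(\tilde c-c)(\tilde u)\det\na\tilde u.
\]
We integrate over $B_R$. The boundary integrand is at most $C\dist(\tilde u,\pa\CT)$. This tends to zero uniformly as $R\to\infty$, and it decays exponentially away from the three rays by \eqref{decay}. So the boundary integral tends to zero, and a change of variables gives
\[
0\le\int_{\BR^2}\mathcal D\,dx=\int_\CT(\tilde c-c)\,dv.
\]
Exchanging $u$ and $\tilde u$ gives the opposite inequality for the last integral. Hence $\mathcal D\equiv0$, that is, $\na\tilde u=\CN(\tilde u)$. It follows that $u^{-1}\circ\tilde u$ has derivative $I$, so it is a translation.
\end{proof}

\begin{proof}[Proof of part 3]
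By (A3), we extend $\Phi$ to a $1$-Lipschitz map on $(M,d)$. At almost every point of $M\setminus\CT$, the numbers $a=|\Phi_u|/\sqrt{2W}$ and $b=|\Phi_{\bar u}|/\sqrt{2W}$ satisfy $a+b\le1$. There we set $c=b-a$. For the matrix $Z:h\mapsto ph+q\bar h$,
\begin{align*}
\tfrac12|Z|^2+W-c\det Z&\ge a(2|p|^2+W)+b(2|q|^2+W)\\
&\ge2|\Phi_u||p|+2|\Phi_{\bar u}||q|\ge\tr(D\Phi\,Z).
\end{align*}
Together with Lemma \ref{lem:cal}, this shows that almost everywhere in $M$
\begin{equation}\label{calM}
\tfrac12|Z|^2+W\ge\tr(D\Phi\,Z)+c\det Z\quad\text{for all }Z.
\end{equation}
The inequality is affine in $(W,\Phi,c)$. So it also holds for the mollifications $(W^\e,\Phi^\e,c^\e)$ on any given compact subset of $\inte M$, for small $\e$.

Let $v$ be a competitor for $u$ in a disc $B$. By approximation and composition with $\Pi$, it suffices to consider Lipschitz maps $v:\overline B\to M$ with $v=u$ on $\pa B$. Replacing $v$ by $(1-t)v+tu$ with $t\downarrow0$, we may also assume $v(\overline B)\subset\inte M$. The expression $\dv\Phi^\e(v)+c^\e(v)\det\na v$ is a null Lagrangian. Hence \eqref{calM} gives
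\[
\int_B\Big(\frac12|\na v|^2+W^\e(v)\Big)dx\ge\int_B\big(\dv\Phi^\e(u)+c^\e(u)\det\na u\big)dx.
\]
The set $u(\overline B)$ is compact in $\CT$, where $\Phi$ and $c$ are smooth. By \eqref{cal}, the right side tends to $J(u,B)$ as $\e\to0$. Thus $J(v,B)\ge J(u,B)$.
\end{proof}

\begin{proof}[Proof of part 4]
The group $G$ is finite, because it acts faithfully on the wells. For $\Theta\in G$, the map $\Theta u$ is a triple-junction solution. By parts 1 and 2, $\hat\Theta=u^{-1}\circ\Theta\circ u$ is an isometry. These isometries form a finite group, so they have a common fixed point, which we move to the origin. Then $\Theta\,\na u(0)=\na u(0)\,\hat\Theta$. If $Q$ is the orthogonal factor in the polar decomposition of $\na u(0)$, it follows that $\Theta Q=Q\hat\Theta$. So $u\circ Q^{-1}$ is equivariant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The strict triangle inequalities hold by Section \ref{sub:metric}. Wells and one-dimensional minimizing connections are entire minimizers. The rest follows from Proposition \ref{prop:asym} and Theorem \ref{thm:main}.
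\end{proof}

\section{Proof of Theorem \ref{thm:break}}\label{sec:break}

We first check that the one-dimensional theory for $W_\delta$ has no degeneracy.

\begin{lemma}\label{lem:nondeg}
Assume \textup{(H1), (H2)}, $D^2W(a_i)=\mu_i^2I$ and $K\le0$. Then the minimizing connection $U$ between two wells is unique up to translation. It is nondegenerate, that is, every solution of $\varphi''=D^2W(U)\varphi$ that decays at $\pm\infty$ is a multiple of $U'$.
\end{lemma}

\begin{proof}
Two different orbits would bound a disc in $M$. Its angles are positive by \eqref{tail}, which contradicts \eqref{GB} with $m=2$.

The quantity $U'\cdot\varphi'-U''\cdot\varphi$ is constant, hence zero. So $\varphi$ is tangent to a family of solutions with $\frac12|U'|^2=W(U)$, and these are reparametrized geodesics. The normal part of $\varphi$ is therefore a Jacobi field. Its length is convex in $g$-arclength because $K\le0$, and it tends to zero at both ends. Thus $\varphi=fU'$ for a scalar function $f$. The conserved quantity equals $f'|U'|^2$, so $f$ is constant.
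\end{proof}

The wells of $W_\delta$ are the cube roots of unity $a_i$, and the Hessians there are multiples of $I$. Put $b_i=-a_i/2$. Each factor of $W_\delta$ is a nondecreasing function of the distances to the points $a_i$, $b_i$ and $0$, all of which lie in $M$. This gives (H2) and the growth condition in (H4). Since $\log(|f|^2+c)$ is subharmonic for holomorphic $f$ and $c\ge0$, we have $K\le0$. Lemma \ref{lem:nondeg} now gives the first assertion of the theorem.

For small $\delta$ the points $b_i$ are almost wells. We will see that it is favorable to fill the core of the junction with one of these phases, and wasteful to use all three. Suppose that, along a sequence $\delta\to0$, there are bounded entire minimizers $u_\delta$ with $u_\delta(\omega x)=\omega u_\delta(x)$. Then $u_\delta(0)=0$, so $u_\delta$ takes values in $M$ by Lemma \ref{lem:range}. Put $\e=\delta^2$. The maps $v_\delta(x)=u_\delta(x/\e)$ locally minimize
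\[
J_\delta(v,D)=\int_D\Big(\frac\e2|\na v|^2+\frac1\e W_\delta(v)\Big)dx.
\]
Since $\na u_\delta$ is uniformly bounded, comparison with a well gives $J_\delta(v_\delta,B_R)\le CR$.

Define
\[
f(v)=\frac{\sqrt2}3\int_0^{\re v^3}\big|(1-y)(y+\tfrac18)\big|\,dy,\qquad V(v)=|v^3-1|^2|v|^4.
\]
Let $\sigma=f(a_i)$, $\sigma'=|f(b_i)|$ and $\kappa=V(b_i)>0$. A computation gives $\sigma'/\sigma=\frac{25}{704}<\frac1{28}$. For a map $v$ that equals $a_i$ on $A_i$ and $b_i$ on $A_i'$, where these six sets partition the plane, put $A'=\bigcup_iA_i'$ and
\[
\CE(v,D)=\sum_{i=1}^3\big(\sigma\Per(A_i;D)+\sigma'\Per(A_i';D)\big)+\kappa|A'\cap D|.
\]

\begin{lemma}\label{lem:gamma}
A subsequence of $v_\delta$ converges in $L^1_{loc}$ to a map $v$ of this form which minimizes $\CE$ under compactly supported perturbations. Moreover $v(\omega x)=\omega v(x)$ and $\CE(v,B_R)\le CR$.
\end{lemma}

\begin{proof}
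Let $W^{(\eta)}(v)=|v^3-1|^2(|v|^4+\eta)|v^3+\frac18|^2$. On $M$ we have
\[
\e^{-1}W_\delta=\e^{-1}W^{(\delta)}+V+O(\delta).
\]
The energy bound gives $\int_{B_R}|v_\delta^3-1|^2|v_\delta^3+\frac18|^2\le CR\delta$. So $v_\delta$ approaches the six points $a_i,b_i$ locally in measure.

Each of the six sectors of $\{\re v^3\ne0\}$ contains exactly one of these points. Let $f_j$ equal $|f|$ on the $j$-th sector and zero elsewhere. Since $|\na f|\le\sqrt{2W^{(0)}}$,
\[
\sum_{j=1}^6|\na(f_j\circ v_\delta)|\le\frac\e2|\na v_\delta|^2+\frac1\e W^{(\delta)}(v_\delta).
\]
Compactness and lower semicontinuity in $BV$ give a limit $v$ with $\CE(v,B_R)\le\liminf J_\delta(v_\delta,B_R)$.

Let $w$ be a competitor with $w=v$ outside $B_{R'}$, and let $R>R'$. Fix $\eta>0$. Baldo's theorem \cite{Baldo} states that the energies with the six-well potential $W^{(\eta)}$ $\Gamma$-converge to the interface length weighted by the Jacobi distances between the wells. Let $w_\delta\to w$ be a recovery sequence in $B_R$, projected onto $M$. Radial paths through the origin show that the distance between two wells $c,c'$ is at most $|f(c)|+|f(c')|+o(1)$ as $\eta\to0$. Since $W^{(\delta)}\le W^{(\eta)}$ for $\delta<\eta$,
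\[
\limsup_{\delta\to0}J_\delta(w_\delta,B_R)\le\CE(w,B_R)+o(1)\quad\text{as }\eta\to0.
\]

Divide $B_R\setminus B_{R'}$ into annuli of width $\e$. On one of them, say $D$,
\[
J_\delta(v_\delta,D)+J_\delta(w_\delta,D)+\frac1\e\int_D|v_\delta-w_\delta|\le C\big(\e+\|v_\delta-w_\delta\|_{L^1(B_R\setminus B_{R'})}\big)\to0.
\]
The potentials $W_\delta$ are uniformly Lipschitz on $M$. Hence linear interpolation between $w_\delta$ and $v_\delta$ across $D$ costs $o(1)$, and minimality gives $J_\delta(v_\delta,B_{R'})\le J_\delta(w_\delta,B_R)+o(1)$. Letting $\delta\to0$, $\eta\to0$ and $R'\uparrow R$, we obtain $\CE(v,B_R)\le\CE(w,B_R)$.
\end{proof}

\begin{lemma}\label{lem:sharp}
No map $v$ has the properties in Lemma \ref{lem:gamma}.
\end{lemma}

\begin{proof}
We only use radii $r$ for which the perimeter measures vanish on $\pa B_r$, and the phases meet $\pa B_r$ in finitely many arcs whose endpoints lie on the corresponding interfaces. Almost every $r$ has these properties. Let $N(r)$ and $N'(r)$ be the numbers of arcs of $A_1$ and $A_1'$. By symmetry, no phase fills a circle, and the counts are the same for $i=2,3$. Write $\CE(R)=\CE(v,B_R)$. The coarea formula gives
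\begin{equation}\label{count}
\CE(R)\ge6\int_0^R\big(\sigma N(r)+\sigma'N'(r)\big)\,dr.
\end{equation}

\stp{1}{There is $R_0$ with $N'(R_0)=0$.}
Suppose $N'\ge1$ for all radii. Call $r$ \emph{thin} if $A'\cap\pa B_r$ has length at most $\sqrt r$. Since $|A'\cap B_R|\le CR$, the radii in $(0,R)$ that are not thin have measure $o(R)$. For large thin $r$ we have $N(r)\ge1$. So \eqref{count} gives $\liminf_{R\to\infty}\CE(R)/R\ge6(\sigma+\sigma')$.

If $r$ is thin and $N(r)=1$, replace $v$ in $B_r$ by three sectors of opening $2\pi/3$, the $i$-th of which has phase $a_i$ and contains the arc of $A_i$. This gives $\CE(r)\le6\sigma r+C\sqrt r$, which is impossible for large $r$. Hence $N(r)\ge2$ for all large thin $r$, and $\liminf_{R\to\infty}\CE(R)/R\ge12\sigma$. But filling a disc of thin radius with $a_1$ gives $\CE(r)\le\frac{8\pi}3\sigma r+C\sqrt r$. Since $\frac{8\pi}3<12$, this is a contradiction.

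\stp{2}{We have $N(r)\ge1$ for almost every $r<R_0$.}
Inside $B_{R_0}$, change $b_2$ and $b_3$ to $b_1$. By Step 1 this creates no interface on the circle, and it removes all interfaces between the sets $A_i'$. By minimality those interfaces have length zero in $B_{R_0}$. On the other hand, a circle with $N(r)=0$ is covered by $A_1',A_2',A_3'$, so it meets one of them. This proves the claim. By \eqref{count},
\begin{equation}\label{lower}
\CE(r)\ge6\sigma r\quad\text{for }r<R_0.
\end{equation}

\stp{3}{Small discs.}
Filling $B_r$ with $b_1$ gives $\CE(r)\le2\pi(\sigma+\sigma')r+\kappa\pi r^2$, which is less than $12\sigma r$ for small $r$. By \eqref{count}, there are arbitrarily small $r$ with $N(r)=1$. For such $r$, the arc of $A_i$ has a chord of length at most $\sqrt3\,r$. Put $a_i$ between this arc and its chord, and put $b_1$ in the rest of $B_r$. Then
\[
\CE(r)\le3\sqrt3(\sigma+\sigma')r+4\pi\sigma'r+\kappa\pi r^2.
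\]
Since $\sigma'<\sigma/28$, the right side is less than $5.9\,\sigma r$ for small $r$. This contradicts \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:break}]
Lemmas \ref{lem:gamma} and \ref{lem:sharp} exclude equivariant minimizers for small $\delta$. By Proposition \ref{prop:asym} there is a minimizing triple-junction solution $u$. Then $\omega u$ and $\omega^2u$ are such solutions too. If two of the three differed by an isometry, we would have $\omega u=u\circ\Theta$ for some isometry $\Theta$. Its linear part permutes the sectors cyclically, so $\Theta$ is a rotation by $\pm2\pi/3$ about some point. After a translation and possibly a reflection of the domain, $u(\omega x)=\omega u(x)$, which has been excluded.
\end{proof}

\section{Proof of Theorem \ref{thm:modica}}\label{sec:modica}

As in the scalar case \cite{Modica,CGS}, we use that the translates of a bounded solution are precompact in $C^\infty_{loc}$. Note that $\frac12|\na u|^2+|\det\na u|=2\max\{|p|^2,|q|^2\}$. Suppose that
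\[
h:=\sup_{\BR^2}\big(2\max\{|p|^2,|q|^2\}-W(u)\big)>0.
\]
The map $u$ also solves \eqref{eq} for the potential $\widetilde W=W+h$. The hypothesis implies $\Delta W\ge0$, and hence $\Delta\log\widetilde W\ge0$. We apply Lemma \ref{lem:id} with $\widetilde W$ in place of $W$.

After passing to a limit of translates, and reflecting if necessary, we have $2|p|^2\le\widetilde W$ and $2|q|^2\le\widetilde W$ everywhere, and $2|p|^2=\widetilde W$ at the origin. Near any zero of $H_+\le0$,
\[
\det\na u\ge|p|^2-\tfrac12\widetilde W=\tfrac12\widetilde W(e^{H_+}-1)\ge-C|H_+|.
\]
So \eqref{bochner} gives $\Delta H_+\ge-C(|\na H_+|+|H_+|)$ there. By the strong maximum principle, $2|p|^2\equiv\widetilde W(u)$ in $\BR^2$.

The metric $2\widetilde W|du|^2$ is complete and has nonpositive curvature. Let $\rho$ be the distance in this metric from a point outside the closure of $u(\BR^2)$. By the Cartan-Hadamard theorem and Hessian comparison, $\rho^2$ is smooth with positive definite Hessian. Passing to another limit of translates, we may assume that $\rho^2\circ u$ attains its maximum at the origin.

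At the origin $d\rho\circ du=0$ and $d\rho\ne0$. Hence $\det\na u=0$, and $2|q|^2=2|p|^2=\widetilde W$. By Lemma \ref{lem:id}(iii), the tension field of $u$ lies in the image of $du$, so $d\rho$ vanishes on it. Therefore
\[
\Delta(\rho^2\circ u)(0)=\operatorname{Hess}\rho^2(\pa_1u,\pa_1u)>0,
\]
which is impossible at a maximum. This proves the gradient estimate.

Finally, the Pohozaev identity gives
\[
\frac d{dR}\Big(\frac{J(u,B_R)}R\Big)=\frac1{R^2}\int_{B_R}\Big(W(u)-\frac12|\na u|^2\Big)dx+\frac1R\int_{\pa B_R}|\pa_ru|^2\,d\mathcal H^1,
\]
and both terms are nonnegative. \qed

\end{document}
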